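\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\as}{asdim}
\newcommand{\sU}{\mathcal{U}}

\newtheorem{Theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[A short proof of the asymptotic Hurewicz theorem]{A short proof
of the Hurewicz-type theorem for asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{asymptotic dimension, Hurewicz theorem, colorings}
\thanks{2020 {\em Mathematics Subject Classification.} Primary: 20F69;
Secondary: 20F65, 54F45}

\begin{abstract} We give a short, self-contained proof of the
Hurewicz-type theorem of Bell and Dranishnikov for asymptotic dimension.
It rests on one lemma, which extends a coloring from a subset at the cost
of one new color. Neither mapping cylinders nor the Kolmogorov trick is
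needed. The proof applies to large scale uniform maps between arbitrary
metric spaces and it preserves linear control.
\end{abstract}

\maketitle

\section{Introduction}

A continuous map of compacta cannot lower dimension by more than the
dimension of its fibers. This is a classical result of Hurewicz (see
\cite{En}).

\begin{thm} If $f:X\to Y$ is a continuous map of compact metric spaces
all of whose fibers have dimension at most $n,$ then
$\dim X\le\dim Y+n.$
\end{thm}

Asymptotic dimension is the large scale counterpart of covering dimension
introduced by Gromov \cite{Gr}. Bell and Dranishnikov \cite[Theorem
1]{BD3} carried the Hurewicz theorem over to this setting for Lipschitz
maps defined on geodesic spaces, and deduced that asymptotic dimension is
subadditive in group extensions. Brodskiy, Dydak, Levin and Mitra
\cite{BDLM} showed that the domain need not be geodesic and that the map
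need only be large scale uniform. We give a new proof of the theorem in
this more general form. The terms are defined in section 2.

\medskip
\noindent{\bf Theorem \ref{Hurewicz}.} {\em Let $X$ and $Y$ be metric
spaces and let $f:X\to Y$ be large scale uniform (for instance,
Lipschitz). If for each $R>0$ we have $\as f^{-1}(B_R(y))\le n$ uniformly
in $y\in Y,$ then $\as X\le\as Y+n.$}
\medskip

The proof in \cite{BD3} maps $X$ to a polyhedron glued from iterated
mapping cylinders of nerves. The simplest earlier proof known to us is
that of \cite{BDLM}, which was adopted in the survey \cite{BD4}. It
begins with two Ostrand-type theorems, one for $Y$ and one for $f,$ which
produce covers in which every point is covered many times. The parts of a
first cover of $Y$ are then covered again at a sequence of different
scales. These covers are intersected with covers of the preimages, and
Kolmogorov's counting trick shows that the intersections still cover $X.$
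Finally they are assembled by a union lemma for components that depend on
a scale in $X$ and a scale in $Y.$ Multiple covers and the counting trick
also appear in recent proofs for real-valued $f$; see \cite[Section
4]{PS}, which follows \cite{JL}.

Our proof uses a single cover of $Y,$ viewed as a coloring, and colors
$X$ over one color class of $Y$ at a time. At each stage we apply the
following rule:
\begin{quote}
{\em a new point that is close to old points takes the largest of their
colors plus one; every other new point takes its color from a much
coarser coloring of its fiber.}
\end{quote}
An old point and a new point that are close then have different colors.
So the colorings of different fibers never have to be matched, and each
stage after the first costs one color.

Several ingredients come from earlier work. The description of $\as$ by
chains and colorings is standard, see \cite[Section 3]{BDLM} and
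\cite{BCL}. The estimate that ends the proof of Lemma \ref{extend} is the
usual argument for the union theorems of \cite{BD1}, in the chain form of
\cite[Lemma 3.5]{BDLM}. The closest earlier statement to the lemma is
Dranishnikov's Partition Theorem \cite{Dr}, proved with the mapping
cylinders of \cite{BD2}. What is new, to our knowledge, is the rule above,
which does the work of those cylinders, and the observation that iterating
it proves the Hurewicz theorem.

The second section fixes the definitions, and the third contains the whole
proof. In the last two sections, which are not needed for Theorem
\ref{Hurewicz}, we recover a partition theorem, the linearly controlled
theorem of \cite{BDLM}, and the extension theorem of \cite{BD3}.

\section{Asymptotic Dimension and Colorings}

Subsets of a metric space always carry the restricted metric, and $B_R(y)$
is the closed ball. (Open balls give the same hypothesis in Theorem
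\ref{Hurewicz}, since $R$ is arbitrary.) A map $f:X\to Y$ is {\em large
scale uniform} if for each $r>0$ there is a $\rho(r)>0$ such that
$d(x,x')\le r$ implies $d(f(x),f(x'))\le\rho(r).$

A family of sets is {\em $r$-disjoint} if distinct members are at distance
greater than $r,$ and {\em $D$-bounded} if all members have diameter at
most $D.$ We write $\as X\le n$ if for each $r>0$ there is a $D>0$ such
that $X$ is covered by $n+1$ families, each $r$-disjoint and $D$-bounded.
A collection of spaces has $\as\le n$ {\em uniformly} if for each $r$ one
value of $D$ serves for all of them.

An {\em $r$-chain} is a finite sequence of points in which consecutive
terms are at distance at most $r.$ Two points of a set $B$ lie in the same
{\em $r$-component} of $B$ if some $r$-chain in $B$ joins them. An {\em
$(r,D)$-coloring of $A$ with $k$ colors} is a function
$c:A\to\{1,\ldots,k\}$ such that every monochromatic $r$-chain in $A$ has
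diameter at most $D.$ Not all colors need be used, and the restriction of
an $(r,D)$-coloring to a subset is again an $(r,D)$-coloring.

\begin{Proposition}\label{colors} A collection of metric spaces has
$\as\le n$ uniformly if and only if for each $r>0$ there is a $D>0$ such
that each of the spaces has an $(r,D)$-coloring with $n+1$ colors.
\end{Proposition}

\begin{proof} Given a cover by $r$-disjoint, $D$-bounded families
$\sU_1,\ldots,\sU_{n+1},$ color a point by the least $i$ for which it lies
in a member of $\sU_i.$ An $r$-chain of color $i$ stays in one member of
$\sU_i,$ so this is an $(r,D)$-coloring. Conversely, given a
$(2r,D)$-coloring, the $2r$-components of each color class form an
$r$-disjoint, $D$-bounded family.
\end{proof}

\section{The Asymptotic Hurewicz Theorem}

\begin{Lemma}\label{extend} Let $A$ and $B$ be disjoint subsets of a
metric space, let $r>0$ and $D,E\ge0,$ and let $k\ge0$ be an integer.
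Suppose that
\begin{enumerate}
\item $A$ has a $(3r,D)$-coloring with $k$ colors, and
\item each $r$-component of $B$ has a $(D+4r,E)$-coloring with $k+1$
colors.
\end{enumerate}
Then $A\cup B$ has an $(r,E+2D+6r)$-coloring with $k+1$ colors.
\end{Lemma}

\begin{proof} Let $\alpha$ be the coloring in (1), and let
$\beta:B\to\{1,\ldots,k+1\}$ agree on each $r$-component with the coloring
in (2). Let $C$ be the set of $x\in B$ such that $d(x,a)\le r$ for some
$a\in A.$ For $x\in C$ choose such a point $a$ with $\alpha(a)$ as large as
possible, and call it $p(x).$ Define $c:A\cup B\to\{1,\ldots,k+1\}$ by
\[
c(x)=\begin{cases}
\alpha(x), & x\in A,\\
\alpha(p(x))+1, & x\in C,\\
\beta(x), & x\in B\setminus C.
\end{cases}
\]

If $a\in A$ and $x\in B$ satisfy $d(x,a)\le r,$ then $x\in C$ and
$c(x)>c(a).$ Hence a $c$-monochromatic $r$-chain lies either in $A$ or in
a single $r$-component of $B.$ In the first case its diameter is at most
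$D$ by (1).

In the second case, call a maximal block of consecutive terms lying in $C$
a {\em run}. The map $p$ moves points by at most $r,$ so it takes a run to
an $\alpha$-monochromatic $3r$-chain in $A.$ Thus each run has diameter at
most $D+2r.$ If the whole chain is a run, we are done. Otherwise delete
all the runs. Successive remaining terms were separated by at most one
run, so they are at distance at most $r+(D+2r)+r.$ The remaining terms
therefore form a $\beta$-monochromatic $(D+4r)$-chain in one $r$-component
of $B,$ and by (2) it has diameter at most $E.$ Every deleted term is
within $D+3r$ of a remaining one. So the original chain has diameter at
most $E+2(D+3r).$
\end{proof}

\begin{Theorem}\label{Hurewicz} Let $X$ and $Y$ be metric spaces and let
$f:X\to Y$ be large scale uniform (for instance, Lipschitz). If for each
$R>0$ we have $\as f^{-1}(B_R(y))\le n$ uniformly in $y\in Y,$ then
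$\as X\le\as Y+n.$
\end{Theorem}

\begin{proof} We may assume that $m=\as Y$ is finite. Fix $r>0.$ By
Proposition \ref{colors}, for some $R>0$ there is a
$(\rho(3^mr),R)$-coloring $\gamma$ of $Y$ with $m+1$ colors. For
$0\le i\le m+1$ put
\[
X_i=\{x\in X\mid \gamma(f(x))\le i\},\qquad r_i=3^{m+1-i}r.
\]
We show by induction that $X_i$ has an $(r_i,D_i)$-coloring with $n+i$
colors for some $D_i.$ As $X_0$ is empty, we can take $D_0=0.$

Let $1\le i\le m+1,$ and put $A=X_{i-1}$ and $B=X_i\setminus X_{i-1}.$ By
induction $A$ has a $(3r_i,D_{i-1})$-coloring with $n+i-1$ colors. Since
$r_i\le3^mr,$ the map $f$ takes each $r_i$-chain in $B$ to a
$\rho(3^mr)$-chain of color $i$ in $Y.$ So the $r_i$-component of $B$
containing a point $x$ lies in $f^{-1}(B_R(f(x))).$ By the hypothesis and
Proposition \ref{colors}, there is an $E_i$ such that each of these
components has a $(D_{i-1}+4r_i,E_i)$-coloring with $n+1\le n+i$ colors.
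Lemma \ref{extend}, with $k=n+i-1,$ completes the inductive step, with
\begin{equation}\label{recursion}
D_i=E_i+2D_{i-1}+6r_i.
\end{equation}

Taking $i=m+1,$ we get an $(r,D_{m+1})$-coloring of $X$ with $m+n+1$
colors. Since $r$ was arbitrary, $\as X\le m+n$ by Proposition
\ref{colors}.
\end{proof}

\section{Partitions and Linear Control}

The Partition Theorem of \cite{Dr} concerns a geodesic space that can be
cut, at each scale, into pieces of dimension at most $n$ along a set of
dimension at most $n-1$ at that scale. A single application of Lemma
\ref{extend} gives a version for all metric spaces.

\begin{Theorem}\label{partition} Let $X$ be a metric space. Suppose that
for each $r>0$ there are a number $D$ and a set $A\subset X$ such that $A$
has an $(r,D)$-coloring with $n$ colors and the $r$-components of
$X\setminus A$ have $\as\le n$ uniformly. Then $\as X\le n.$
\end{Theorem}

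\begin{proof} Given $r,$ take the $D$ and $A$ that correspond to $3r,$ and
put $B=X\setminus A.$ Each $r$-component of $B$ lies in a $3r$-component,
so there is an $E$ such that all of them have $(D+4r,E)$-colorings with
$n+1$ colors. Apply Lemma \ref{extend} with $k=n,$ and then Proposition
\ref{colors}.
\end{proof}

The method of \cite{BDLM} also yields Hurewicz theorems for
Assouad--Nagata dimension and its asymptotic version \cite[Theorem
4.9]{BDLM}. These dimensions are defined by requiring the bound $D$ to be
a linear or an affine function of $r,$ respectively. The recursion
\eqref{recursion} gives both theorems; the first is the case $b=0$ below.

\begin{Theorem}\label{linear} Let $f:X\to Y$ be a map of metric spaces,
and let $\lambda\ge1$ and $b\ge0.$ Suppose that
$d(f(x),f(x'))\le\lambda d(x,x')+b$ for all $x,x'\in X,$ and that for all
$r,R>0$
\begin{enumerate}
\item $Y$ has an $(r,\lambda r+b)$-coloring with $m+1$ colors, and
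\item each $f^{-1}(B_R(y))$ has an $(r,\lambda(r+R)+b)$-coloring with
$n+1$ colors.
\end{enumerate}
Then for every $r>0$ the space $X$ has an $(r,\mu(r+b))$-coloring with
$m+n+1$ colors, where $\mu$ is a constant depending only on $\lambda$ and
$m.$
\end{Theorem}

\begin{proof} In the proof of Theorem \ref{Hurewicz} we may take
$R=\lambda(\lambda3^mr+b)+b$ and $E_i=\lambda(D_{i-1}+4r_i+R)+b.$ Then
\eqref{recursion} becomes
\[
D_i=(\lambda+2)D_{i-1}+(4\lambda+6)3^{m+1-i}r+\lambda R+b.
\]
Since $D_0=0,$ the number $D_{m+1}$ is a linear combination of $r$ and $b$
whose coefficients depend only on $\lambda$ and $m.$
\end{proof}

\section{Group Actions and Extensions}

For completeness we recall how Bell and Dranishnikov \cite{BD3} pass from
Theorem \ref{Hurewicz} to groups. A finitely generated group is given a
left-invariant word metric.

\begin{Corollary}\label{action} Let a finitely generated group $G$ act
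isometrically on a metric space $Z,$ and let $z\in Z.$ If each of the sets
$W_R=\{g\in G\mid d(gz,z)\le R\}$ has $\as W_R\le n,$ then
$\as G\le\as Z+n.$
\end{Corollary}

\begin{proof} The map $f(g)=gz$ from $G$ onto the orbit $Gz$ is Lipschitz,
with constant the largest displacement of $z$ by a generator. The sets
$f^{-1}(B_R(gz))=gW_R$ are all isometric to $W_R,$ so they have $\as\le n$
uniformly. Now apply Theorem \ref{Hurewicz} and use $\as Gz\le\as Z.$
\end{proof}

\begin{Corollary} If $1\to K\to G\to H\to1$ is exact and $G$ is finitely
generated, then $\as G\le\as H+\as K.$
\end{Corollary}

\begin{proof} Generate $H$ by the images of the generators of $G,$ let $G$
act on $H$ by left translation, and take $z=e.$ Words in the generators of
$H$ lift to words of the same length, so $W_R$ is the $R$-neighborhood of
$K.$ Give each point of $W_R$ the color of a nearest point of $K.$ This
turns an $(r+2R,D)$-coloring of $K$ into an $(r,D+2R)$-coloring of $W_R.$
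Thus $\as W_R\le\as K,$ and Corollary \ref{action} applies.
\end{proof}

\end{document}
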